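\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\NN{{\mathbb N}}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\C{{\mathcal C}}
\newcommand\I{{\mathcal I}}
\newcommand\LL{{\mathcal L}}
\newcommand\F{{\mathfrak F}}
\newcommand\tr{\operatorname{Tr}}
\newcommand\ad{\operatorname{ad}}
\numberwithin{equation}{section}

\title{All the weight matrices for which a given\\ differential operator is symmetric\footnote{\textit{Mathematics Subject Classification}. 42C05, 47A57. \newline \textit{Key words and phrases}. Orthogonal matrix polynomials, Differential equations, Moment problem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
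\maketitle

\begin{abstract}
Dur\'an and de la Iglesia found that one matrix differential operator can be symmetric with respect to several weight matrices, and gave conditions under which a point mass may be added to the weight. We describe the whole convex cone of these weight matrices, for every order and size and with no regularity assumption.

Each weight in the cone is, in a unique way, the sum of two measures. The first is piecewise analytic and is parametrized by a finite product of cones of positive definite matrices. The second satisfies the conditions of Dur\'an and de la Iglesia. If those conditions allow only finitely many mass points, the cone is finite dimensional and all its members are determined by their moments. Otherwise it is infinite dimensional.

As examples we compute cones of absolutely continuous weights, and we list the finite dimensional cones of second order operators of size two.
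\end{abstract}

\section{Introduction}

Orthogonal matrix polynomials go back to M. G. Kre\u{\i}n \cite{K}. Dur\'an \cite{D} asked, for $k=2$, which families are eigenfunctions of a right-hand side differential operator
\begin{equation}\label{op}
D=\sum_{i=0}^k\partial^iF_i(t),\qquad pD=\sum_{i=0}^kp^{(i)}F_i,\qquad \deg F_i\le i,
\end{equation}
where the $F_i$ are $N\times N$ matrix polynomials. The first nontrivial answers appeared in \cite{DG,GPT}. The question reduces to finding pairs $(W,D)$ in which $D$ is symmetric with respect to the weight matrix $W$ (see \cite{GT}).

In \cite{DdI}, Dur\'an and de la Iglesia fixed the operator and considered the convex cone
$$
\Upsilon(D)=\{W:\ D\mbox{ is symmetric with respect to the weight matrix }W\}.
$$
Their main result (Theorem 2.2 there) says that if a positive semidefinite matrix $M$ satisfies
\begin{equation}\label{cond}
F_j(t_0)M=0,\quad j=1,\ldots,k,\qquad F_0M=MF_0^*,
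\end{equation}
then $W\in\Upsilon(D)$ if and only if $W+\delta_{t_0}M\in\Upsilon(D)$. For three families of $2\times2$ operators they showed, from a recurrence for the moments and the analyticity of a Fourier transform, that this produces the whole cone. They expected other behaviour in general, in particular two parameter families of absolutely continuous weights.

Later work has mostly fixed the weight. Casper and Yakimov \cite{CY} classified the weights with a second order operator under a fullness and a positivity hypothesis, taking a smooth density as part of the definition of a weight. Tirao and Zurri\'an \cite{TZ} studied reducibility through the constant matrices $T$ with $TW=WT^*$. Bono Parisi \cite{BP} built bispectral families from several scalar weights and a polynomial change of frame. For $N=1$, Castillo and Shapiro \cite{CS} have recently classified the operators of every order and proved that the corresponding positive measures are determinate. We know of no general description of $\Upsilon(D)$ for $N>1$.

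The purpose of this paper is to give one (Theorem \ref{main}). Starting from one weight in $\Upsilon(D)$, all the others are obtained by just two operations. One adds or removes a measure satisfying (\ref{cond}). The other multiplies by a rational matrix that commutes with $D$ and belongs to a finite dimensional algebra. The description is an equality of measures, not only of moments. It implies that, under a mild condition on $D$, a weight whose orthogonal polynomials are eigenfunctions of $D$ is automatically determinate and piecewise analytic (Corollary \ref{boch}). We do not classify the operators $D$ themselves.

The main difficulty is to pass from moments to measures. In the scalar case the weights decay at least exponentially, but for matrices this is false. In Section \ref{ssL} we meet a determinate weight matrix in $\Upsilon(D)$ with an indeterminate diagonal entry, so the Fourier transform method of \cite{DdI} cannot work in general. We use the eigenvalues of $D$ instead to rule out bounded point evaluations. Controlling one symmetric operator by another is the idea behind Nelson's commutator theorem. We also use the ad-conditions of Duistermaat and Gr\"unbaum \cite{DuG}, and the classical correspondence between invariant forms and the commutant of a $*$-representation.

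We close with an instance of the second operation. For real $a\ne0$, the operator
$$
D=\partial^2I+\partial^1\begin{pmatrix}-2t&2a\\0&-2t\end{pmatrix}+\partial^0\begin{pmatrix}-2&0\\0&0\end{pmatrix}
$$
of \cite{DG} has
$$
\Upsilon(D)=\left\{e^{-t^2}\begin{pmatrix}\gamma_1+\gamma_2a^2t^2&\gamma_2at\\ \gamma_2at&\gamma_2\end{pmatrix}:\ \gamma_1,\gamma_2>0\right\}.
$$
This is a family of the kind expected in \cite{DdI}. The symmetry is elementary; the theorem shows that there are no other weights. This and further examples are in Section \ref{sec3}.

\section{The main result}

We first fix the terminology. A \emph{matrix measure} $U$ is an $N\times N$ matrix of measures on $\RR$ with positive semidefinite values and finite moments $\mu_n(U)$. It is \emph{determinate} if no other matrix measure has the same moments. On the space $V$ of row vector polynomials with $N$ entries put $\langle p,q\rangle_U=\int p\,dU\,q^*$. Then $U$ is a weight matrix if this form is positive definite, and $D$ is symmetric if $\langle pD,q\rangle_U=\langle p,qD\rangle_U$ for all $p,q\in V$. These are the definitions of \cite{DdI}, read row by row.

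Let $D$ be as in (\ref{op}), with $k\ge1$ (we allow $F_k=0$). We write $\F(D)$ for the cone of matrix measures $\nu$ such that
\begin{equation}\label{free}
F_j\nu=0,\quad j=1,\ldots,k,\qquad F_0\mu_n(\nu)=\mu_n(\nu)F_0^*,\quad n\ge0.
\end{equation}
For $\nu=\delta_{t_0}M$ this is (\ref{cond}). Define the spaces of column vectors
$$
K(t_0,\lambda)=\{m:\ F_0m=\lambda m,\ F_1(t_0)m=\cdots=F_k(t_0)m=0\},
$$
and let $\Sigma(D)$ be the set of $t_0\in\RR$ with $K(t_0,\lambda)\ne0$ for some $\lambda$. Finally, if $F_i^i$ is the coefficient of $t^i$ in $F_i$, put
$$
\Gamma_x=\sum_{i=0}^kx(x-1)\cdots(x-i+1)F_i^i,\qquad \chi(x,y)=\det(yI-\Gamma_x).
$$
Let $\rho(D)\le N$ be the number of irreducible factors of $\chi$ that involve $x$, counted with multiplicity.

\begin{teor}\label{main}
Let $D$ be any operator (\ref{op}) and let $W\in\Upsilon(D)$. There are $s\ge0$ and positive integers $m_1,\ldots,m_s$ with $m_1+\cdots+m_s\le\rho(D)$ for which the following holds. Let $\mathcal P$ be the cone of $s$-tuples of positive definite matrices of sizes $m_1,\ldots,m_s$. There is a linear map $T\mapsto W_T$ from $\mathcal P$ to matrix measures such that:
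\begin{enumerate}
\item A weight matrix $U$ belongs to $\Upsilon(D)$ if and only if
$$
U=W_T+\nu,\qquad T\in\mathcal P,\quad \nu\in\F(D).
$$
The pair $(T,\nu)$ is unique, and $T$ depends only on the moments of $U$.
\item Outside a finite set independent of $T$, the measure $W_T$ has a real analytic density and equals $R_TW$, where $R_T$ is a rational matrix function commuting with $D$.
\item If $\Sigma(D)=\{t_1,\ldots,t_r\}$ is finite, then
$$
\Upsilon(D)=\Big\{W_T+\sum_{j=1}^r\delta_{t_j}M_j:\ T\in\mathcal P,\ M_j\succcurlyeq0\mbox{ satisfies (\ref{cond}) at }t_j\Big\},
$$
and all these weights are determinate. Moreover
$$
\dim\Upsilon(D)=\sum_im_i^2+\sum_{j,\lambda}\big(\dim K(t_j,\lambda)\big)^2,\qquad \sum_{j,\lambda}\dim K(t_j,\lambda)\le kN.
$$
\item If $\Sigma(D)$ is infinite, then $\Sigma(D)=\RR$, and there is a column polynomial $m(t)$ without zeros such that $W+mm^*\sigma\in\Upsilon(D)$ for every positive scalar measure $\sigma$ with finite moments. In particular $\Upsilon(D)$ is infinite dimensional and contains indeterminate weights.
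\end{enumerate}
\end{teor}

The proof needs three algebraic lemmas and three estimates. Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $W$, and all operators act on the right.

Let $V_n$ be the space of polynomials in $V$ of degree at most $n$, and let $H_n=V_n\ominus V_{n-1}$. The symmetric operator $D$ preserves $H_n$ and acts there as $\Gamma_n$ does on leading coefficients. Hence $V$ is the orthogonal direct sum of the eigenspaces $E_\lambda$ of $D$, and the eigenvalues are real. Let $\Pi_\lambda$ be the projection onto $E_\lambda$ and put $Z_\lambda=\{n\ge0:\chi(n,\lambda)=0\}$, a set of integers.

If $\chi(\cdot,\lambda)\equiv0$, then $\dim E_\lambda=\infty$. This happens for at most $N$ values of $\lambda$; let $g$ be the monic polynomial with these values as simple roots. Let $\Lambda$ be the set of the other eigenvalues. For $\lambda\in\Lambda$ we have $|Z_\lambda|\le kN$ and $\dim E_\lambda\le kN^2$.

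Let $\A$ be the unital algebra generated by $D$ and multiplication by $t$. Every $a\in\A$ has an adjoint $a^\dagger\in\A$, obtained by reversing words and conjugating scalars. A \emph{submodule} is an $\A$-invariant subspace of $V$. A sesquilinear form $B$ is \emph{invariant} if $B(pa,q)=B(p,qa^\dagger)$ for all $a\in\A$, and $p$ is \emph{null} if $B(p,p)=0$. By the Cauchy--Schwarz inequality, the null vectors of a positive semidefinite invariant form make up a submodule.

The derivation $\ad(a)=ta-at$ satisfies $\ad(\partial^iF)=i\partial^{i-1}F$ and $\ad(a)^\dagger=-\ad(a^\dagger)$. A linear map $a$ of $V$ is a differential operator of order at most $r$ with polynomial coefficients exactly when $\ad^{r+1}(a)=0$. We put
$$
\I=\A\,g(D)\A,\qquad Y=V\I=\operatorname{span}\{va:\ v\in E_\lambda,\ \lambda\in\Lambda,\ a\in\A\}.
$$
Both depend only on $D$. Being a $\CC[t]$-submodule of $V$, the space $Y$ is free of finite rank over $\CC[t]$.

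\begin{lema}\label{flat}
(a) Let $B$ be a positive semidefinite invariant form on a submodule $S$. If $Sh(D)$ consists of null vectors for some polynomial $h\ne0$, so does $S\ad(D)$.

(b) A submodule $S\subset Y$ on which $D$ commutes with $t$ is zero.
\end{lema}

\begin{proof}
(a) We work modulo null vectors. Suppose $\ad(D)\ne0$, and let $r\ge1$ be maximal with $b=\ad^r(D)\ne0$. If $n=\deg h$, Leibniz's rule shows that $0=\ad^{rn}(h(D))$ is a nonzero multiple of $b^n$. Since $b^\dagger=\pm b$, this forces $b=0$, a contradiction.

(b) The space $S$ is spanned by eigenvectors. If $0\ne p\in S\cap E_\lambda$, then all $t^np$ lie in $E_\lambda$, so $\lambda\notin\Lambda$. Thus $S$ is orthogonal to $E_\lambda$ for every $\lambda\in\Lambda$. As $S$ is a submodule, it is orthogonal to $Y$.
\end{proof}

Let $\C$ be the algebra of linear maps of $Y$ that commute with $t$ and $D$.

\begin{lema}\label{comm}
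(a) Let $S=Y$ or $S=V$. Every invariant form $B$ on $Y\times S$ is $B(p,q)=\langle pT,q\rangle$ for a unique $T\in\C$.

(b) The algebra $\C$ is closed under adjoints and is $*$-isomorphic to a direct sum of full matrix algebras, of sizes $m_1,\ldots,m_s$ with $\sum m_i\le\rho(D)$.
\end{lema}

\begin{proof}
(a) Let $p\in E_\lambda$ with $\lambda\in\Lambda$. Then $B(p,\cdot)$ vanishes on $S\cap E_\mu$ for $\mu\ne\lambda$. Since $E_\lambda$ is finite dimensional, $B(p,\cdot)=\langle p',\cdot\rangle$ with $p'\in E_\lambda$. It follows that $B(pa,\cdot)=\langle p'a,\cdot\rangle$ for $a\in\A$. So $B(p,\cdot)$ is represented by an element $pT$ of $Y$ for all $p\in Y$. This element is unique, and $T\in\C$.

(b) Applying (a) to $\langle p,qT\rangle$ gives the adjoint of $T$. Finitely many $E_\lambda$, $\lambda\in\Lambda$, generate $Y$, so $\C$ acts faithfully on their sum, a finite dimensional Hilbert space. This gives the structure of $\C$, and a decomposition $Y=Y_1\oplus\cdots\oplus Y_m$ into $m=\sum m_i$ nonzero submodules.

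The coefficients of $t^n$ in $(Y_1+\cdots+Y_j)\cap V_n$ form a $\Gamma_n$-invariant space, which increases with $n$. For large $n$ it is therefore a fixed space $\LL_j$, invariant under every $\Gamma_x$. Let $\chi_j(x,y)$ be the characteristic polynomial of $\Gamma_x$ on $\LL_j/\LL_{j-1}$, where $\LL_0=0$. With finitely many exceptions, the eigenvalues of $D$ on $Y_j$ are roots of the polynomials $\chi_j(n,\cdot)$. If $\chi_j$ did not involve $x$, they would be finite in number, and Lemma \ref{flat} would give $Y_j=0$. Since $\chi_1\cdots\chi_m$ divides $\chi$, we get $m\le\rho(D)$.
\end{proof}

\begin{lema}\label{first}
There are a real scalar polynomial $\pi\ne0$ and $X\in\I$ such that $c=\ad(X)$ is a matrix polynomial, $c^\dagger=c$, and $pc=\pi p$ for $p\in Y$.
\end{lema}

\begin{proof}
Let $\B=\{\ad(X):X\in\I,\ \ad^2(X)=0\}$. This set of matrix polynomials is closed under sums, adjoints and multiplication by the elements of $\A$ of order zero. Take generators $b_i$ of $\B$ over $\CC[t]$ and put $b=\sum b_ib_i^\dagger\in\B$.

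The Cayley--Hamilton theorem gives $(\pi_0-c_0)b^j=0$ for some $j$, a scalar polynomial $\pi_0\ne0$ and $c_0\in\B$. Since $b^\dagger=b$, we get $(\pi_0-c_0)b=0$. Since $\langle pb,p\rangle=\sum\|pb_i\|^2$, we get $(\pi_0-c_0)\B=0$. In particular $\pi_0c_0^\dagger=c_0c_0^\dagger$ is self-adjoint, so it equals $\bar\pi_0c_0$. Put $\pi=\bar\pi_0\pi_0$, $c=\bar\pi_0c_0\in\B$ and $u=\pi-c$. Then $c^\dagger=c$, $u\B=0$ and $u^2=\pi u$.

Let $a\in\I$. If $ua$ had order $r\ge1$, then $b'=\ad^r(ua)=u\ad^r(a)$ would be a nonzero element of $\B$ with $\pi b'=ub'=0$, which is impossible. So all elements of $u\I$ commute with $t$. Hence $D$ commutes with $t$ on the submodule $Vu\I\subset Y$, and $u\I=0$ by Lemma \ref{flat}(b). Taking adjoints gives $\I u=0$, that is, $Yu=0$.
\end{proof}

\bigskip

We turn to the estimates. For $\lambda\in\Lambda$ put $\omega(\lambda)=2+\min Z_\lambda$. At most $N$ eigenvalues have the same $\omega$, so $\sum\omega(\lambda)^{-2}<\infty$. The letter $C$ denotes constants that do not depend on the eigenvalues.

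Call $f:\Lambda\to\CC$ \emph{tame} if $Q(\omega(\lambda),f(\lambda))\equiv0$ for some polynomial $Q\ne0$. Modulo functions of finite support, these are the functions integral over the field $\CC(\omega)$. So they form a ring. This ring contains all indicator functions and is closed under conjugation and under $f\mapsto1/f$, with $1/0=0$. Also, if each $f(\lambda)$ is a root of a nonzero polynomial of bounded degree with tame coefficients, then $f$ is tame: split $\Lambda$ according to the degree and divide by the leading coefficient. The usual bound for the roots of a polynomial, applied to a tame $f$ and to $1/f$, gives
\begin{equation}\label{tame}
\omega(\lambda)^{-C}\le|f(\lambda)|\le\omega(\lambda)^C\qquad\mbox{whenever }f(\lambda)\ne0.
\end{equation}

For fixed $d$, let $Z_\lambda(d)$ be the set of integers $n\ge0$ at distance at most $d$ from $Z_\lambda$, and let $V_\lambda(d)=\bigoplus_{n\in Z_\lambda(d)}H_n$. The dimension of $V_\lambda(d)$ is bounded. The equation $\chi=0$ shows in turn that the following are tame: $\lambda$ itself, any choice of an element of $Z_\lambda(d)$, and any choice of an eigenvalue of $D$ on $V_\lambda(d)$.

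We say that $a\in\A$ has \emph{width} $d$ if it is a combination of words with at most $d$ letters $t$. By the three term recurrence, $E_\lambda\subset V_\lambda(0)$ and $V_\lambda(d')a\subset V_\lambda(d+d')$ for such an $a$. A family $(a_\lambda)$ in $\A$ is \emph{tame} if it is a finite combination of fixed elements of $\A$ with tame coefficients. By Lagrange interpolation, any choice of spectral projections of $D$ on the spaces $V_\lambda(d)$ is given there by a tame family $h_\lambda(D)$ of polynomials in $D$.

\begin{lema}\label{trace}
If $(a_\lambda)$ is tame, then any choice of an eigenvalue of the map $v\mapsto va_\lambda\Pi_\lambda$ of $E_\lambda$ is tame. In particular, for each $a\in\A$ there is $C$ with
\begin{equation}\label{poly}
\|va\|\le\omega(\lambda)^C\|v\|,\qquad v\in E_\lambda,\quad\lambda\in\Lambda.
\end{equation}
\end{lema}

\begin{proof}
Let all $a_\lambda$ have width $d$, and let $h_\lambda(D)$ be a tame family that agrees with $\Pi_\lambda$ on $V_\lambda(2d)$. The trace of our map is the trace of the finite rank map $a_\lambda\Pi_\lambda$ of $V$. We compute it in the monomial basis.

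Write $[b]_n$ for the coefficient of $t^n$ in $(t^nI)b$. The matrix $[a_\lambda\Pi_\lambda]_n$ involves only the action of $\Pi_\lambda$ on $V_{n+d}/V_{n-1}\cong H_n\oplus\cdots\oplus H_{n+d}$. This action is zero if $n\notin Z_\lambda(d)$, and is that of $h_\lambda(D)$ otherwise. So the trace equals
$$
\sum_{n\in Z_\lambda(d)}\tr\,[a_\lambda h_\lambda(D)]_n .
$$
It is tame, because $[b]_n$ is a polynomial in $n$ for each fixed $b\in\A$.

The $j$-th power of our map comes from the tame family $(a_\lambda h_\lambda(D))^{j-1}a_\lambda$, so its trace is tame too. By Newton's identities the characteristic polynomial has tame coefficients. For (\ref{poly}), take $a_\lambda=aa^\dagger$ and use (\ref{tame}).
\end{proof}

The eigenvalues in $\Lambda$ need not tend to infinity. The next lemma expresses every eigenvector in terms of eigenvectors with large eigenvalues.

\begin{lema}\label{mix}
There are $b_1,\ldots,b_r\in\A$ and $C$ such that, for all but finitely many $\lambda\in\Lambda$, every $v\in E_\lambda$ is a sum of at most $C$ terms $wb_i$ with $w\in E_\mu$, $\mu\in\Lambda$, and
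$$
|\mu|\ge\omega(\lambda)^{1/(2N)},\qquad\omega(\mu)\le\omega(\lambda)^C,\qquad\|w\|\le\omega(\lambda)^C\|v\|.
$$
\end{lema}

\begin{proof}
Call $\mu$ large if $|\mu|\ge\omega(\lambda)^{1/(2N)}$. Apart from finitely many $\lambda$, large eigenvalues belong to $\Lambda$. Put $d=N(k+1)$. Let $0\ne v\in E_\lambda$ have degree $n$, so that $n\in Z_\lambda$. Define $S_0=\CC v$ and $S_{j+1}=(tS_j)\CC[D]$. The coefficients of $t^{n+j}$ in $S_j\subset V_{n+j}$ form a $\Gamma_{n+j}$-invariant space $\LL_j$, and $0\ne\LL_0\subset\LL_1\subset\cdots$.

At least $k+1$ of the spaces $\LL_0,\ldots,\LL_{d-1}$ coincide, say with $\LL$. Since $\Gamma_x$ has degree at most $k$ in $x$, the space $\LL$ is invariant under every $\Gamma_x$. The characteristic polynomial $\psi(x,y)$ of $\Gamma_x$ on $\LL$ is one of the finitely many divisors of $\chi$ that are monic in $y$. It involves $x$, because $\psi(n,\lambda)=0$ while $\chi(\cdot,\lambda)\not\equiv0$. Hence $\psi(x,\cdot)$ has a root of modulus at least $C^{-1}x^{1/N}$ for all large $x$. Now take $j<d$ with $\LL_j=\LL$ and $x=n+j\ge\omega(\lambda)-2$. Apart from finitely many $\lambda$, we find that $D$ has a large eigenvalue on $S_j$.

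The spaces $S_j$, $j<d$, lie in $V_\lambda(d)$, which has bounded dimension. So they are contained in the span of the vectors $va_i$, for a fixed finite set of words $a_i$ of width $d$. Let $h_\lambda(D)$ be a tame family that acts on $V_\lambda(d)$ as the projection onto the eigenspaces with large eigenvalues, and define $G_\lambda$ on $E_\lambda$ by
$$
vG_\lambda=\sum_iva_ih_\lambda(D)a_i^\dagger\Pi_\lambda .
$$
We have shown that $\langle vG_\lambda,v\rangle=\sum_i\|va_ih_\lambda(D)\|^2>0$ for $v\ne0$. Lemma \ref{trace} and (\ref{tame}) give $\|G_\lambda^{-1}\|\le\omega(\lambda)^C$.

Let $\tilde h_\lambda(D)$ be a tame family that agrees with $\Pi_\lambda$ on $V_\lambda(2d)$. Then
$$
v=\sum_iw_ia_i^\dagger\tilde h_\lambda(D),\qquad w_i=vG_\lambda^{-1}a_ih_\lambda(D)\in V_\lambda(d),
$$
and $\|w_i\|\le\omega(\lambda)^C\|v\|$ by (\ref{poly}). It remains to expand $\tilde h_\lambda(D)$ in powers of $D$ and to split each $w_i$ into eigenvectors. Their eigenvalues $\mu$ are large, and $\omega(\mu)\le2+\max Z_\lambda(d)\le\omega(\lambda)^C$.
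\end{proof}

\begin{lema}\label{slow}
Let $\ell_z(p)=\sum_{j=0}^rp^{(j)}(z)m_j(z)$, where the columns $m_j$ are holomorphic in an open disc $\Delta$. For each $z$ outside a discrete subset of $\Delta$ and each $\beta\in\NN$, there is $C$ such that
$$
|\ell_z(w)|\le C|\mu|^{-\beta}\sup_{\zeta\in\Delta}|\ell_\zeta(w)|,\qquad w\in E_\mu,\quad|\mu|\ge1.
$$
\end{lema}

\begin{proof}
The ring of scalar differential operators in $z$ with coefficients meromorphic in $\Delta$ has a division algorithm, so it is left Noetherian. The expressions $\sum_jp^{(j)}(z)m_j(z)$ with meromorphic $m_j$ form a left module over it, generated by the $N$ entries of $p(z)$. The submodule generated by the expressions $\ell_z(pD^j)$, $j\ge0$, is therefore finitely generated. So there are $n\ge1$ and operators $R_j$ in this ring with
$$
\ell_z(pD^n)=\sum_{j<n}R_j\,\ell_z(pD^j),\qquad p\in V.
$$
For $w\in E_\mu$, the function $f(z)=\ell_z(w)$ thus satisfies $f=\sum_{j<n}\mu^{j-n}R_jf$. Take two concentric closed discs in $\Delta$ that avoid the poles of the coefficients of the $R_j$. By Cauchy's estimates, the maximum of $|f|$ on the smaller disc is at most $C|\mu|^{-1}$ times its maximum on the larger one. Repeat this $\beta$ times.
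\end{proof}

The three estimates combine as follows.

\begin{prop}\label{key}
Let $\Delta$ be an open disc disjoint from $\RR$. Let $\ell_z$, $z\in\Delta$, be linear functionals on $Y$ such that $\ell_z(p)$ is holomorphic in $z$ and
$$
\ell_z(tp)=z\ell_z(p),\qquad|\ell_z(p)|\le C\sum_i\|pa_i\|,\qquad p\in Y,\ z\in\Delta,
$$
for finitely many fixed $a_i\in\A$. Then $\ell_z=0$ for all $z$.
\end{prop}

\begin{proof}
For $b\in\A$ and $p\in V$ put $\ell^b_z(p)=\ell_z(pg(D)b)$. If $b'=g(D)b$ has order at most $r$, then
$$
(t-z)^{r+1}b'=\sum_{j=0}^r\binom{r+1}{j}\ad^j(b')(t-z)^{r+1-j}.
$$
Since $\ad^j(b')\in\I$, the functional $\ell_z^b$ vanishes on $(t-z)^{r+1}V$. By Taylor's formula it has the form required in Lemma \ref{slow}. For $w\in E_\mu$ with $\mu\in\Lambda$ we have $\ell_z^b(w)=g(\mu)\ell_z(wb)$ and $g(\mu)\ne0$. So that lemma, the hypothesis and (\ref{poly}) give, for $z$ outside a discrete set and $|\mu|\ge1$,
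$$
|\ell_z(wb)|\le C_{\beta,z}\,|\mu|^{-\beta}\omega(\mu)^C\|w\|,
$$
where $\beta$ is arbitrary and $C$ does not depend on $\beta$.

Fix $a\in\A$ and apply this to $b=b_1a,\ldots,b_ra$, with the $b_i$ of Lemma \ref{mix}. For a fixed $z$ outside a discrete set, that lemma yields
$$
|\ell_z(va)|\le C_\beta\,\omega(\lambda)^{-\beta}\|v\|,\qquad v\in E_\lambda,\ \lambda\in\Lambda,
$$
for every $\beta$. Hence $\ell^a_z=\langle\cdot,\phi_\lambda\rangle$ on $E_\lambda$, where $\phi_\lambda\in E_\lambda$ and $\|\phi_\lambda\|$ decays faster than any power of $\omega(\lambda)$. On the other eigenspaces $\ell_z^a$ is zero.

Choose $n$ such that $\ell^a_z$ vanishes on $(t-z)^nV$, and put
$$
\Phi_j=\sum_{\omega(\lambda)\le j}\phi_\lambda,\qquad\Psi_j=(t-\bar z)^n\Phi_j .
$$
By (\ref{poly}), $\Psi_j$ converges in the completion of $V$. For $p\in V$,
$$
\lim_j\langle p,\Psi_j\rangle=\lim_j\langle(t-z)^np,\Phi_j\rangle=\ell^a_z((t-z)^np)=0,
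$$
so the limit is zero. But $\|\Psi_j\|\ge|\Im z|^n\|\Phi_j\|$, and the $\phi_\lambda$ are orthogonal. Hence every $\phi_\lambda$ is zero. Thus $\ell_z(va)=0$ for $v\in E_\lambda$, $\lambda\in\Lambda$, and by continuity this holds for all $z\in\Delta$. These vectors $va$ span $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the closure of $Y$.} Let $U\in\Upsilon(D)$. In the Hilbert space $L^2(U)$ of row vector functions, let $\overline Y_U$ be the closure of $Y$ and $P_U$ the orthogonal projection onto it. We claim that $(t-z_0)Y$ is dense in $\overline Y_U$ for every $z_0\notin\RR$. Indeed, let $\phi\in\overline Y_U$ be orthogonal to $(t-z_0)Y$. Near $z_0$, the functionals
$$
\ell_z(p)=\Big\langle\frac{t-z_0}{t-z}\,p,\phi\Big\rangle_U
$$
satisfy the hypotheses of Proposition \ref{key}, with $U$ in the role of $W$. So $\ell_{z_0}=0$, and $\phi=0$.

Consequently $\overline Y_U$ is invariant under $(t-z)^{-1}$ for all $z\notin\RR$. Therefore $P_U$ commutes with multiplication by the indicator $1_\Omega$ of any Borel set $\Omega$. We write $P=P_W$.

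\emph{Step 2: the measures $W_T$.} By Lemma \ref{comm}(b) we may identify $\mathcal P$ with the set of positive invertible elements of $\C$. Such a $T$, and its square root, are positive combinations of orthogonal projections in $\C$. They therefore extend to bounded invertible operators on $\overline Y_W$. By Step 1 these commute with $(t-z)^{-1}$, and hence with every $1_\Omega$. So there is a matrix measure $W_T$, linear in $T$, with
\begin{equation}\label{WT}
\int_\Omega p\,dW_T\,q^*=\langle1_\Omega\,pPT,qP\rangle,\qquad p,q\in V.
\end{equation}
Since $Y=\bigoplus_\mu(Y\cap E_\mu)$, both $P$ and $PT$ map $E_\mu$ into the closure of $Y\cap E_\mu$. Distinct eigenspaces are thus orthogonal for $W_T$, and $D$ is symmetric with respect to $W_T$.

\emph{Step 3: proof of part 1.} Let $U\in\Upsilon(D)$. Lemma \ref{comm}(a) gives $T\in\C$ with
\begin{equation}\label{UT}
\langle p,q\rangle_U=\langle pT,q\rangle,\qquad p\in Y,\ q\in V,
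\end{equation}
and $T\in\mathcal P$ because $U$ is a weight matrix. The map $p\mapsto pT^{1/2}$ of $Y$ extends to a unitary map from $\overline Y_U$ onto $\overline Y_W$. By Step 1 it commutes with $(t-z)^{-1}$, hence with every $1_\Omega$. By (\ref{UT}) it sends $qP_U$ to $qPT^{1/2}$ for all $q\in V$. So (\ref{WT}) equals $\langle1_\Omega\,pP_U,qP_U\rangle_U$, and $\nu=U-W_T$ satisfies
$$
\int_\Omega p\,d\nu\,q^*=\langle1_\Omega\,p(1-P_U),q(1-P_U)\rangle_U .
$$
Thus $\nu$ is a matrix measure. Its form is invariant, and the elements of $Y\supset Vg(D)$ are null. By Lemma \ref{flat}(a), $p\ad^j(D)$ is null for all $p\in V$ and $j\ge1$. For constant $p$ this vector is $j!\,pF_j$, so $F_j\nu=0$. The symmetry of $D$ now reduces to the last condition in (\ref{free}). Hence $\nu\in\F(D)$.

Conversely, let $\nu\in\F(D)$. By (\ref{free}), $D$ is symmetric with respect to $\nu$, and hence with respect to $W_T+\nu$. By Lemma \ref{comm}(a), the form of $\nu$ on $Y\times V$ is represented by some $T'\in\C$. The elements of $V\ad(D)$ are null for $\nu$, so $D$ commutes with $t$ on $YT'$. Lemma \ref{flat}(b) gives $T'=0$, that is,
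\begin{equation}\label{null}
\mbox{the elements of $Y$ are null for every $\nu\in\F(D)$.}
\end{equation}
Therefore (\ref{UT}) holds for any decomposition $U=W_T+\nu$. So the moments of $U$ determine $T$, and $\nu=U-W_T$.

\emph{Step 4: proof of part 2.} Take $\pi,X,c$ from Lemma \ref{first}. For $p,q\in Y$ let $\sigma_{p,q}$ be the complex measure $p\,dW\,q^*$, and put
$$
\Theta_{p,q}(f)=\int\pi f'\,d\sigma_{p,q}+\int f\,d\sigma_{pX,q}-\int f\,d\sigma_{p,qX^\dagger}.
$$
We have $\Theta_{p,q}(1)=0$. Since $(tp)X=t(pX)+\pi p$, we also have $\Theta_{tp,q}(f)=\Theta_{p,q}(tf)$. So, for fixed $q$, Proposition \ref{key} applies to $\ell_z(p)=\Theta_{p,q}\big((t-z)^{-1}\big)$, which therefore vanishes for all $z\notin\RR$. In particular $\Theta_{p,q}$ vanishes on Poisson kernels. The Poisson integrals of a test function converge to it uniformly together with their first derivatives. Hence, in the sense of distributions,
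$$
(\pi\sigma_{p,q})'=\sigma_{pX,q}-\sigma_{p,qX^\dagger}.
$$
As $p$ and $q$ run over a basis of $Y$ over $\CC[t]$, this is a linear first order system with polynomial coefficients, regular where $\pi\ne0$. So every $\sigma_{p,q}$ has a real analytic density outside the zeros of $\pi$.

For $p\in V$ we have $pc\in Y$ and $\pi p-pc\perp Y$, so $(\pi p)P=pc$. By (\ref{WT}), $\pi^2\,p\,dW_T\,q^*=d\sigma_{pcT,qc}$ for all $p,q\in V$, which proves the analyticity. The map $p\mapsto pcT$ is a matrix polynomial; call it $\pi R_T$. Then (\ref{WT}) gives $\pi W_T=(\pi R_T)W$. The matrix $R_T$ acts as $T$ on $Y$ and as $0$ on $V\cap Y^\perp$. The sum of these two submodules contains $\pi V$, so $R_T$ commutes with $D$.

\emph{Step 5: proof of parts 3 and 4.} The matrix $F_0=\Gamma_0$ is diagonalizable with real eigenvalues; let $Q_\lambda$ be its spectral projections. Restrict the stacked matrix $(F_1;\ldots;F_k)$ to the range of $Q_\lambda$, of dimension $r_\lambda$. Suppose that for some $\lambda$ all its minors of size $r_\lambda$ vanish identically. Then it has a polynomial null vector $m(t)$, which we may take without zeros. In this case $\Sigma(D)=\RR$ and $mm^*\sigma\in\F(D)$, and the conclusions of part 4 hold.

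Otherwise, for each $\lambda$, some minor is a nonzero polynomial of degree at most $kr_\lambda$. It vanishes at each $t_0$ to order at least $\dim K(t_0,\lambda)$. So $\Sigma(D)$ is finite and $\sum\dim K(t_j,\lambda)\le kN$.

Let $\nu\in\F(D)$. Its null vectors form a submodule, modulo which $D$ acts as $F_0$. The rows of $F_j$, $j\ge1$, are null, hence so are those of $F_jQ_\lambda$. Thus $F_jQ_\lambda\nu=0$, and $\nu$ is carried by $\Sigma(D)$. Write $\nu=\sum\delta_{t_j}M_j$. By Vandermonde's determinant, (\ref{free}) says that each $M_j$ satisfies (\ref{cond}). Equivalently, $M_j$ is a sum over $\lambda$ of positive semidefinite matrices $Q_\lambda M_jQ_\lambda^*=M_jQ_\lambda^*$ with ranges in $K(t_j,\lambda)$.

The null vectors of $W_T$ are the elements of $V\cap Y^\perp$. If $p$ is one of them, then $p\prod_j(t-t_j)$ is null for both terms in the decomposition of $W$, so $p=0$. Hence every $W_T$ is a weight matrix, and part 1 gives the description of $\Upsilon(D)$ and its dimension. Finally, a matrix measure with the same moments as $U\in\Upsilon(D)$ lies in $\Upsilon(D)$ and has the same $T$. By Vandermonde's determinant again, it has the same $M_j$.
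\end{proof}

We note for later use that
\begin{equation}\label{inf}
K(t_0,\lambda)\ne0\quad\Longrightarrow\quad\dim E_\lambda=\infty .
\end{equation}
Indeed, if $0\ne m\in K(t_0,\lambda)$, the nonzero functional $p\mapsto p(t_0)m$ vanishes on $E_\mu$ for $\mu\ne\lambda$. By (\ref{null}) it also vanishes on $Y$, so $E_\lambda\not\subset Y$.

The theorem also gives information when $D$ is not symmetric. The hypothesis of the next result holds, for instance, if $\det F_k\not\equiv0$.

\begin{coro}\label{boch}
Suppose that the orthogonal polynomials of a weight matrix $W$ are eigenfunctions, with matrix eigenvalues, of an operator (\ref{op}). Assume that for some $t$ no nonzero column is annihilated by all of $F_1(t),\ldots,F_k(t)$. Then $W$ is determinate, and it has a real analytic density outside a finite set.
\end{coro}

\begin{proof}
Since $D$ preserves each $H_n$, it has an adjoint with the same property, and $\ad^{k+1}(D^\dagger)=0$. So, as in \cite{GT}, $D=D^{(1)}+iD^{(2)}$ with symmetric operators $D^{(l)}$ of the form (\ref{op}). Theorem \ref{main} gives $W=W^{(l)}+\nu^{(l)}$ with $\nu^{(l)}\in\F(D^{(l)})$. Here $W^{(l)}$ is analytic outside a finite set, and is the same for all weights with the moments of $W$. The same then holds for
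$$
F_jW=F_j^{(1)}W^{(1)}+iF_j^{(2)}W^{(2)},\qquad j\ge1.
$$
By hypothesis $\sum_{j\ge1}G_jF_j=fI$ for some matrix polynomials $G_j$ and a scalar polynomial $f\ne0$. So outside a finite set $W$ is analytic and determined by its moments. The moments then determine the remaining point masses.
\end{proof}

\section{Examples}\label{sec3}

We now compute $\Upsilon(D)$ for three families of operators of arbitrary size, and then treat all second order operators of size two. By (\ref{inf}), if no eigenvalue has infinite multiplicity, then $\Sigma(D)$ is empty. In that case $Y=V$, and $\C$ is the algebra of matrix polynomials that commute with $D$.

\subsection{$W(t)=e^{-t^2}e^{At}Te^{A^*t}$}\label{ssH}

Take any partition $N=m_1+\cdots+m_s$. Let $J$ be block diagonal with blocks $(s-i)I_{m_i}$. Let $A$ be any matrix whose only nonzero blocks lie just above the diagonal. Then $JA-AJ=A$ and $e^{At}Je^{-At}=J-At$. The operator
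$$
D=\partial^2I+\partial^1(2A-2tI)+\partial^0(A^2-2J)
$$
is of the type introduced in \cite{DG}. It equals $e^{At}\widetilde De^{-At}$, where $p\widetilde D=p''-2tp'-2pJ$. So it is symmetric with respect to $e^{-t^2}e^{At}e^{A^*t}$.

The eigenvalues of $\Gamma_x$ are $-2x-2(s-i)$, so all multiplicities are finite and $\rho(D)=N$. A matrix polynomial commutes with $\widetilde D$ exactly when it is constant and commutes with $J$. Theorem \ref{main} gives
$$
\Upsilon(D)=\{e^{-t^2}e^{At}Te^{A^*t}:\ T\mbox{ block diagonal and positive definite}\}.
$$
Thus every tuple $(m_1,\ldots,m_s)$ occurs, and the bound $\sum m_i\le\rho(D)$ is attained. The example in the Introduction is the case $m_1=m_2=1$.

\subsection{An example of arbitrary size with a mass point}

In Section 3.4 of \cite{DdI}, for $N\ge2$, a second order operator $D$ is shown to be symmetric with respect to the weights
$$
\gamma\,t^\alpha e^{-t}e^{At}t^Je^{A^*t}\,1_{(0,\infty)}+\zeta\,\delta_0v^*v,\qquad\gamma>0,\ \zeta\ge0.
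$$
Its cone is not computed there. We show that it contains nothing else.

We need the following data from \cite{DdI}. Here $J=\operatorname{diag}(N-1,\ldots,0)$, the matrix $A$ is superdiagonal, and the last entry of the row $v$ is $1$. The coefficients are
$$
F_2=t\big(J-(N-1)I-At\big),\qquad F_1=B_0+tB_1,\qquad F_0=\kappa\big(J-(\alpha I+J)A\big),
$$
where $\kappa>0$, $B_0$ is lower bidiagonal with no zero on the subdiagonal, and $B_1-J$ is strictly upper triangular. Also $F_0v^*=F_1(0)v^*=0$.

The matrix $\Gamma_x$ is triangular with diagonal $(x+\kappa)J$, so only the eigenvalue $0$ has infinite multiplicity. The kernel of $F_0$ is spanned by $v^*$, and the last entry of $F_2(t)v^*$ is $-(N-1)t$. By (\ref{inf}), the only masses allowed are the multiples of $\delta_0v^*v$.

Each $R_T$ commutes with $D$, hence with $F_2=te^{At}(J-(N-1)I)e^{-At}$. So $e^{-At}R_Te^{At}$ is diagonal. It is constant, because $R_T$, like $T$, satisfies a polynomial equation with constant coefficients. It therefore commutes with the coefficient of $\partial$ in $e^{-At}De^{At}$. That coefficient is $e^{-At}(F_1-2AF_2)e^{At}$, which has the same subdiagonal as $B_0$. Hence $R_T$ is scalar and $\C=\CC$. The claim now follows from Theorem \ref{main}.

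\subsection{An example with an indeterminate entry}\label{ssL}

Following Dur\'an and Van Assche \cite{DV}, identify $p=(p_0,\ldots,p_{N-1})\in V$ with the scalar polynomial $\sum_jp_j(\tau^N)\tau^j$, so that $t=\tau^N$. The Laguerre operator $f\mapsto\tau f''+(1-\tau)f'$ becomes a map $D$ of $V$. This map does not raise degrees and satisfies $\ad^3(D)=0$, so it has the form (\ref{op}) with $k=2$. It is symmetric with respect to the weight matrix
$$
dW=\big(\tau^{i+j}\big)_{i,j=0}^{N-1}\,e^{-\tau}d\tau,\qquad\tau=t^{1/N}>0.
$$

The eigenvalues are simple, so each $T\in\C$ multiplies the constant $1$ by a scalar. The Laguerre expansion of $\tau^N$ involves every degree up to $N$, so $1$ generates $V$ under $\A$. Hence $\C=\CC$. Therefore $\Upsilon(D)$ is the half line through $W$, and $W$ is determinate.

However, the first diagonal entry of $W$ is $N^{-1}t^{1/N-1}e^{-t^{1/N}}dt$, with moments $(Nn)!$. For $N\ge3$ this is a classical indeterminate measure, and its Fourier transform is not analytic at $0$.

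\subsection{Second order operators of size two}

We do not know the best bound for the number of mass points in general. In the setting of the first three examples of \cite{DdI}, it is one.

\begin{teor}
Let $N=k=2$, $\Upsilon(D)\ne\emptyset$ and $\Sigma(D)\ne\RR$. Then $\Upsilon(D)$ is a half line, an open quadrant, a copy of the cone of positive definite $2\times2$ matrices, or of the form
$$
\{\gamma W_0+\zeta\delta_{t_0}M:\ \gamma>0,\ \zeta\ge0\},\qquad\operatorname{rank}M=1.
$$
All four cases occur.
\end{teor}

\begin{proof}
The four cases occur in Sections \ref{ssL} and \ref{ssH} and in \cite{DdI}. By Step 5 above, $V\cap Y^\perp=0$; in particular $s\ge1$. If $\Sigma(D)$ is empty, Theorem \ref{main} gives one of the first three cases.

Otherwise, by (\ref{inf}), some eigenvalue has infinite multiplicity. Subtracting a constant from $D$, we may assume that it is $0$. Then $y$ divides $\chi$, so $\rho(D)=1$ and $\C=\CC$, and no other eigenvalue has infinite multiplicity. It remains to show that $\sum_{t_0}\dim K(t_0,0)\le1$. We use two facts.

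(i) \emph{No constant row $e\ne0$ has $\CC[t]e\subset E_0$.} Otherwise $\CC[t]e$ would be a submodule orthogonal to $Y$.

(ii) \emph{There are no constant column $u\ne0$ and $j\ge0$ such that $p^{(j)}u=0$ for all $p\in E_0$.} Otherwise take $e\ne0$ with $eu=0$. Then $E_0\cap\CC[t]e$ has finite codimension in $E_0$. So the differential operator $f\mapsto(fe)D$ has an infinite dimensional kernel and is zero, against (i).

Suppose first that $m\ne0$ lies in $K(t_1,0)$ and in $K(t_2,0)$, with $t_1\ne t_2$. Then $F_1m\equiv0$ and $F_2m=(t-t_1)(t-t_2)u$ for a constant $u$, and $u\ne0$ because $\Sigma(D)\ne\RR$. So $p''u=0$ on $E_0$, against (ii).

Suppose next that $m_1\in K(t_1,0)$ and $m_2\in K(t_2,0)$ are linearly independent, where $t_1=t_2$ is allowed. Define $B$ by $Bm_j=t_jm_j$. Then $F_0=0$, $F_1=F(tI-B)$ and $F_2=G(t)(tI-B)$, with $F$ constant and $\deg G\le1$. The infinite dimensional space $E_0$ consists of solutions of $p''G+p'F=0$, so $\det G\equiv0$. Hence $G$ is a polynomial column times a polynomial row, and one of the two factors is constant.

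If $Gm\equiv0$ for a constant $m\ne0$, then $p'Fm=0$ on $E_0$, so $Fm=0$ by (ii). Then $(tI-B)^{-1}m\in K(t,0)$ for all $t\ne t_1,t_2$, which is impossible.

Otherwise $G=u\,h(t)$ with a constant column $u\ne0$, and $hm\not\equiv0$ for every constant $m\ne0$. Take $e\ne0$ with $eu=0$, and $m\ne0$ with $eFm=0$. Then $Fm=\beta u$ for a scalar $\beta$, and $(hm)(pu)''+\beta(pu)'=0$ on $E_0$. So the polynomials $pu$, $p\in E_0$, have bounded degree, against (ii).
\end{proof}

\begin{thebibliography}{DuG}
\bibitem[BP]{BP} I. Bono Parisi, Explicit construction of matrix-valued orthogonal polynomials of arbitrary size, \textit{J. Spectr. Theory} 16 (2026), 299--328.
\bibitem[CY]{CY} W. R. Casper and M. Yakimov, The matrix Bochner problem, \textit{Amer. J. Math.} 144 (2022); arXiv:1803.04405.
\bibitem[CS]{CS} K. Castillo and B. Shapiro, The solution of the Bochner--Krall problem, arXiv:2611.11742.
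\bibitem[DuG]{DuG} J. J. Duistermaat and F. A. Gr\"unbaum, Differential equations in the spectral parameter, \textit{Comm. Math. Phys.} 103 (1986), 177--240.
\bibitem[D]{D} A. J. Dur\'an, Matrix inner product having a matrix symmetric second order differential operator, \textit{Rocky Mountain J. Math.} 27 (1997), 585--600.
\bibitem[DG]{DG} A. J. Dur\'an and F. A. Gr\"unbaum, Orthogonal matrix polynomials satisfying second-order differential equations, \textit{Int. Math. Res. Not.} (2004), 461--484.
\bibitem[DdI]{DdI} A. J. Dur\'an and M. D. de la Iglesia, Second order differential operators having several families of orthogonal matrix polynomials as eigenfunctions, \textit{Int. Math. Res. Not.} (2008); arXiv:0711.1763.
\bibitem[DV]{DV} A. J. Dur\'an and W. Van Assche, Orthogonal matrix polynomials and higher-order recurrence relations, \textit{Linear Algebra Appl.} 219 (1995), 261--280.
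\bibitem[GPT]{GPT} F. A. Gr\"unbaum, I. Pacharoni and J. Tirao, Matrix valued orthogonal polynomials of the Jacobi type, \textit{Indag. Math.} 14 (2003), 353--366.
\bibitem[GT]{GT} F. A. Gr\"unbaum and J. Tirao, The algebra of differential operators associated to a weight matrix, \textit{Integral Equations Operator Theory} 58 (2007), 449--475.
\bibitem[K]{K} M. G. Kre\u{\i}n, Infinite $J$-matrices and a matrix moment problem, \textit{Dokl. Akad. Nauk SSSR} 69 (1949), 125--128.
\bibitem[TZ]{TZ} J. Tirao and I. Zurri\'an, Reducibility of matrix weights, \textit{Ramanujan J.} 45 (2018); arXiv:1501.04059.
\end{thebibliography}

\end{document}
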